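\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{linear}{Linear Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\m}{\mathsf{M}}
\DeclareMathOperator{\Ax}{Ax}

\title{Turaev's cobracket of a proper power counts self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be Turaev's cobracket on an oriented surface and let $\VV$ be a
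nonpower free homotopy class with self-intersection number $\sss(\VV)$. Chas and
Krongold showed that, on surfaces with boundary, $\Delta(\VV^p)$ detects whether
$\VV$ is simple when $p\ge3$, and they gave computer evidence for $p=2$. We prove
that for every $p\ge2$ and on every surface, closed or not, $\Delta(\VV^p)$ consists
of exactly $2p\,\sss(\VV)$ distinct terms, each with coefficient $\pm p$. The range
is optimal: the count fails for $p=1$ on every surface of negative Euler
characteristic, including the pair of pants.

We also determine the kernel of $\Delta$ on the span of all $p$-th powers. For each
$p\ge2$, it is spanned by powers of simple curves.
\end{abstract}

\section{Introduction}

Turaev's cobracket $\Delta$, introduced in \cite{T}, cuts a closed curve on an
oriented surface at each self-intersection point and records the two resulting
loops. It vanishes on powers of simple curves, and Turaev asked whether it vanishes
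on any other class. Chas \cite{chas} found that it does on surfaces of positive genus
and negative Euler characteristic. Le Donne \cite{LD} proved that it does not in
genus zero. Cahn \cite{cahn} recovered the self-intersection number from a finer
operation.

In \cite{CK}, Chas and Krongold recovered it from $\Delta$ itself, applied to powers.
For a nonpower class $\VV$ on a surface with boundary they proved that
$\Delta(\VV^3)=0$ only if $\VV$ is simple, and that for $p\ge4$ the number of terms of
$\Delta(\VV^p)$, counted with multiplicity, is $2p^2\sss(\VV)$. (This is the arXiv
version; in \cite{CKa1} the count is quoted for $p\ge3$.) They left open the case
$p=2$, which is supported by extensive computer searches, and their methods do not
cover closed surfaces. More recently, Chas and Kabiraj \cite{CKa2} found metric
conditions that two cancelling terms must satisfy on any hyperbolic surface. Related
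results for the Goldman bracket are in \cite{CG,CKa1}. Here we remove the restrictions
on both the exponent and the surface.

\begin{main}
Let $\Sigma$ be an oriented surface, with or without boundary, and let $p\ge2$. If
$\VV$ is a nonpower free homotopy class on $\Sigma$, then $\Delta(\VV^p)$ has exactly
$2p\,\sss(\VV)$ distinct terms, each with coefficient $p$ or $-p$. Hence the number
of terms counted with multiplicity is $2p^2\sss(\VV)$. In particular, a non-trivial
class is a power of a simple class if and only if the cobracket of its square is zero.
\end{main}

The count fails for $p=1$ whenever $\chi(\Sigma)<0$ (Proposition~\ref{sharp}). This
disproves the conjecture, recorded as open in \cite{CKa1}, that in genus zero the
cobracket counts self-intersections.

The characterization of simple curves also extends to linear combinations.

\begin{linear}
Let $\Sigma$ be an oriented surface and let $p\ge2$. Let $\VV_1,\dots,\VV_k$ be
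distinct non-trivial classes and let $c_1,\dots,c_k$ be non-zero rational numbers.
Then $\Delta(\sum c_i\VV_i^p)=0$ if and only if every $\VV_i$ is a power of a simple
class.
\end{linear}

The method of \cite{CK} distinguishes two terms by looking at one tensor factor, and
an example given there shows that this cannot work for $p=2$. We use both factors.
Our tool is the number of occurrences of each subword in a cyclic word, familiar from
Brooks' counting functions \cite{Br}. When two cyclic words are spliced, the shortest
subwords whose numbers fail to add up reveal where the splice was made. If two terms
coincide, this yields equations in a free group that have no solution. For closed
surfaces we show that every coincidence takes place in a subgroup with three
generators, and such a subgroup is free.

The paper is organized as follows. In Subsections~\ref{notation} and~\ref{trees} we
describe self-intersection points first by pairs of group elements and then by pairs
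of words. Subsection~\ref{counting} contains the subword count, and in
Subsection~\ref{notconj} we use it to distinguish terms (Proposition~\ref{key}). The
Main Theorem and its sharpness are proved in Section~\ref{turaev}, and the Linear
Theorem in Section~\ref{lin}. Appendix~\ref{curves} recalls the definition of
$\Delta$, and Appendix~\ref{known} states the known results that we use.

\section{The Turaev cobracket in terms of splittings and words}

\subsection{Basic definitions and notation}\label{notation}

We take $\Sigma$ compact and connected. The non-compact case follows by passing to a
compact incompressible subsurface that contains the finitely many curves and
homotopies involved. If $\chi(\Sigma)\ge0$, every non-trivial class is a power of a
simple one and there is nothing to prove. So we assume $\chi(\Sigma)<0$ and fix a
hyperbolic metric with geodesic boundary.

The group $G=\pi_1(\Sigma)$ acts freely on the hyperbolic plane $\HH$. Each $g\ne1$
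has a translation length $\ell(g)$ and an axis $\Ax(g)$, directed from its repelling
fixed point $g^-$ to its attracting fixed point $g^+$. Two non-trivial elements with
a common fixed point are powers of one element. An element, or its class, is
\emph{nonpower} if it is non-trivial and not a proper power. We write $\wh g$ for the
conjugacy class of $g$, which we identify with a free homotopy class. We write
$g\sim h$ for conjugacy in $G$ and $g\sim_Hh$ for conjugacy in a subgroup $H$.

\begin{defi}
Non-trivial elements $u$ and $v$ are \emph{parallel} if $u^-,v^-,v^+,u^+$ are distinct
and lie in this cyclic order, for one of the two orientations of $\partial\HH$. A
\emph{splitting} of $x$ is an ordered pair $(a,b)$ of parallel elements with $ab=x$.
Two splittings are \emph{equivalent} if they are simultaneously conjugate in $G$.

An element $g$ is a \emph{loop} of $x$ if it is parallel to $x$ and $g\Ax(x)$ crosses
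$\Ax(x)$. An element $a$ is a \emph{short loop} of $x$ if $(a,a^{-1}x)$ is a splitting.
\end{defi}

If $g\Ax(x)$ crosses $\Ax(x)$ at $Q$, then $g^{-1}Q$ also lies on $\Ax(x)$. Let
$T_x(g)$ be the signed distance from $g^{-1}Q$ to $Q$. Then $T_x(g)\neq0$, and
\[
T_x(g^{-1})=-T_x(g),\qquad T_x(xg)=T_x(gx)=T_x(g)+\ell(x).
\]
The next lemma collects some standard plane geometry.

\begin{lem}\label{parallel}
\begin{enumerate}
\item If $u$ and $v$ are parallel, then $uv$ and $vu$ are parallel to both $u$ and $v$,
and $\Ax(uv)$ crosses $\Ax(vu)$.
\item Suppose that $g\Ax(x)$ crosses $\Ax(x)$. Then $g$ is a loop of $x$ if and only if
$T_x(g)>0$.
\item The short loops of $x$ are the loops $a$ with $T_x(a)<\ell(x)$. Thus the loops of
$x$ are the elements $x^ja$ with $j\ge0$ and $a$ a short loop.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J^+$ be the closed arc between $u^+$ and $v^+$ that misses $u^-$ and $v^-$.
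Both $uv$ and $vu$ map $J^+$ into its interior, so their attracting points lie there.
Likewise their repelling points lie between $u^-$ and $v^-$. Now
$(uv)^\pm=u\,(vu)^\pm$, and $u$ moves points towards $u^+$. So the cyclic order is
\[
u^-,\ (vu)^-,\ (uv)^-,\ v^-,\ v^+,\ (vu)^+,\ (uv)^+,\ u^+ .
\]

(2) If $\Ax(g)$ crossed or coincided with $\Ax(x)$, then $g\Ax(x)$ would be disjoint
from or equal to $\Ax(x)$. So the two axes are disjoint. The orthogonal projection
$\Ax(x)\to\Ax(g)$ is strictly monotone, and it is increasing exactly when $g$ and $x$
are parallel. The projection of $Q$ comes after that of $g^{-1}Q$, and (2) follows.

(3) Put $b=a^{-1}x$. If $(a,b)$ is a splitting, then $a^{-1}\Ax(x)=b\Ax(x)=\Ax(ba)$,
so $a$ and $b$ are loops of $x$ by (1). Hence $\ell(x)-T_x(a)=T_x(b)>0$.

Conversely, let $0<T_x(a)<\ell(x)$. By (2), $a$ and $b$ are loops of $x$. For any loop
$g$, the points $g^-,x^-,gx^-,x^+,gx^+,g^+$ are in cyclic order, so $\Ax(g)$ lies on
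the side of $\Ax(x)$ towards which $g\Ax(x)$ crosses. The lines $a\Ax(x)$ and
$b\Ax(x)=a^{-1}\Ax(x)$ cross $\Ax(x)$ in opposite directions. Hence $\Ax(x)$ separates
$\Ax(a)$ from $\Ax(b)$, and $a$ and $b$ are parallel.
\end{proof}

For surfaces with boundary, the following formula is \cite[Proposition 2.5]{CK}. See
also \cite[Section 3]{CKa2}.

\begin{prop}\label{formula}
A nonpower element $x$ has exactly $2\sss(\wh x)$ splittings up to equivalence. There
are signs $\varepsilon(a,b)=-\varepsilon(b,a)$ such that, for all $p\ge1$,
\begin{equation}\label{delta}
\Delta(\wh{x^p})=p\sum_{(a,b)}\ \sum_{\substack{i,j\ge0\\ i+j=p-1}}
\varepsilon(a,b)\ \wh{(ab)^ia}\otimes\wh{(ba)^jb},
\end{equation}
where $(a,b)$ runs over the equivalence classes of splittings of $x$.
\end{prop}

\begin{proof}
Let $\gamma$ be the closed geodesic of $x$, parametrized by $\Ax(x)/\langle x\rangle$.
By Theorem~\ref{facts}(1) there are $2\sss(\wh x)$ ordered pairs $(\sigma,\tau)$ of
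distinct parameters with $\gamma(\sigma)=\gamma(\tau)$. Lift $\sigma$ to
$P\in\Ax(x)$, let $Q$ be the next lift of $\tau$, and define $a\in G$ by $aP=Q$. By
Lemma~\ref{parallel}, $(a,a^{-1}x)$ is a splitting. Its entries are the loops of
$\gamma$ from $\sigma$ to $\tau$ and from $\tau$ to $\sigma$. Another choice of $P$
conjugates the splitting by a power of $x$, and every short loop of $x$ determines
its own $P$ and $Q$. The centralizer of $x$ is $\langle x\rangle$, so the pairs
$(\sigma,\tau)$ correspond bijectively to the classes of splittings. Let
$\varepsilon(a,b)$ be the orientation of the frame $(\gamma'(\sigma),\gamma'(\tau))$.

Represent $x^p$ by $p$ nearby copies of $\gamma$ in general position, joined into one
curve by $p-1$ additional crossings. These crossings contribute
\[
\pm\sum_{k=1}^{p-1}\big(\wh{x^k}\otimes\wh{x^{p-k}}-\wh{x^{p-k}}\otimes\wh{x^k}\big)=0.
\]
Each $(\sigma,\tau)$ gives $p^2$ ordered pairs of parameters on the new curve. For each
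$i\in\{0,\dots,p-1\}$, exactly $p$ of them cut it into $(ab)^ia$ and $(ba)^{p-1-i}b$.
These are geodesic loops, so they are not contractible.
\end{proof}

\subsection{Splittings as pairs of words}\label{trees}

A \emph{wall system} is a $G$-invariant, locally finite family of pairwise disjoint
complete geodesics in $\HH$, called \emph{walls}. Its dual tree $\TT$ has a vertex for
each complementary region and an edge for each wall. The system \emph{cuts} a subgroup
$H$ if the axis of every non-trivial element of $H$ crosses a wall.

\begin{lem}\label{walls}
Given finitely many finitely generated free subgroups of $G$, there is a wall system
that cuts all of them.
\end{lem}

\begin{proof}
If $\Sigma$ has boundary, take disjoint geodesic arcs, perpendicular to the boundary,
whose complement is a disk. Their lifts, extended to complete geodesics, cut $G$.

Let $\Sigma$ be closed, and let $H_1,\dots,H_k$ be the subgroups, which we may assume
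non-trivial. By Theorem~\ref{facts}(4), $H_i$ is the fundamental group of an
incompressible subsurface $Y_i$ of a finite cover $\Sigma_i$. Since $H_i$ is free,
$Y_i$ has a boundary component. Its geodesic $\beta_i$ is not crossed by the geodesic
in $\Sigma_i$ of any element of $H_i$.

Choose a pseudo-Anosov map $\phi$ of $\Sigma$ that lifts to every $\Sigma_i$ (any one
has a power that does), and an essential simple closed curve $\eta$ on $\Sigma$. The
lifts of $\phi$ are pseudo-Anosov. By Theorem~\ref{facts}(5), for large $j$ the curve
$\beta_i$ and a component of the preimage of $\phi^j(\eta)$ fill $\Sigma_i$, for every
$i$. So the lifts to $\HH$ of the geodesic of $\phi^j(\eta)$ cut every $H_i$.
\end{proof}

Suppose that a wall system cuts $H$. For $1\ne g\in H$, the walls crossing $\Ax(g)$
form a directed line $L_g$ in $\TT$, which $g$ translates by a positive integer $|g|$.
Hence $H$ acts freely on $\TT$. No wall ends at $g^\pm$, since its translates would
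accumulate on $\Ax(g)$. A segment shared by two directed lines is \emph{coherent} if
they direct it in the same way. Because the action is free, for $g,h\in H$ we have:
\begin{equation}\label{free}
\text{if $|g|=|h|$ and $L_g$, $L_h$ share a coherent segment of length $|g|$, then $g=h$.}
\end{equation}

Our \emph{letters} are the directed edges of the graph $\TT/H$, and a bar denotes
reversal. Given a vertex $o$ of $\TT$ and $g\in H$, the segment $[o,go]$ spells a
reduced word, which we call $g$ \emph{read at $o$}. This embeds $H$ in the free group
on the edges of $\TT/H$. The word is cyclically reduced exactly when $o\in L_g$.
Elements conjugate in $H$ have the same cyclic reduction up to cyclic permutation. If
two pairs of non-trivial elements, read at possibly different vertices, give the same
pair of words, then they are simultaneously conjugate in $H$.

\begin{lem}\label{overlap}
Let $g,x\in H$ be parallel. Then $L_g$ and $L_x$ have a finite number $\rho$ of common
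edges, and these are coherent. If $g$ is a loop of $x$ then $\rho\ge|g|$. If $\rho>|g|$
then $g$ is a loop of $x$.
\end{lem}

\begin{proof}
Let $J$ be the open arc from $g^-$ to $g^+$ that contains $x^-$ and $x^+$, ordered so
that $x^-<x^+$. A wall crossing $\Ax(g)$ has exactly one endpoint in $J$. It crosses
$\Ax(x)$ if and only if this endpoint lies in $(x^-,x^+)$, and it then separates
$\{g^-,x^-\}$ from $\{g^+,x^+\}$. Every interval $[\xi,g\xi)$ of $J$ contains the
endpoints of exactly $|g|$ of the walls crossing $\Ax(g)$. Finally, $g$ is a loop of
$x$ if and only if $gx^-<x^+$.
\end{proof}

\begin{lem}\label{normal}
Let $(a,b)$ be a splitting of $x$ with $a,b\in H$, and let $o$ be the first vertex of
$L_a\cap L_x$. Read at $o$, the elements $a$ and $b$ are non-empty words $\w A$ and
$\w B$ such that
\begin{enumerate}
\item $\w A$ and the concatenation $\w{AB}$ are cyclically reduced, and
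\item $\w A$ and $\w B$ have different last letters.
\end{enumerate}
Moreover $0<|a|<|x|$, and $|\cdot|$ is additive on products of non-negative powers of
$x$ and $a$.
\end{lem}

\begin{proof}
Both $a$ and $b$ are loops of $x$. By Lemma~\ref{overlap}, $ao$ lies on $L_x$, after
$o$. By the same lemma, the projection $L_x\to L_b$ is non-decreasing. Since $b^{-1}$
moves projections to $L_b$ strictly backwards, the vertex $b^{-1}o=x^{-1}ao$ of $L_x$
comes before $o$. So $ao$ lies strictly between $o$ and $xo$. As $o$ lies on both $L_a$
and $L_x$, this gives (1) and $0<|a|<|x|$. The two lines enter $o$ along different
edges, which gives (2). Finally, $\w A$ and $\w{AB}$ are cyclically reduced and begin
with the same letter, so every product of them is cyclically reduced.
\end{proof}

We call $(\w A,\w B)$ the \emph{normal form} of the splitting. The word $\w B$ need not
be cyclically reduced.

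\subsection{Counting subwords}\label{counting}

In this subsection words need not be reduced, and products are concatenations without
cancellation. We write $|\w P|$ for the length of $\w P$, and $\w P\approx\w Q$ if
$\w P$ is a cyclic permutation of $\w Q$. We write $\w P^\infty=\w{PPP}\cdots$.

Let $\w P$ and $\w Q$ be words with $\w{PQ}\ne\w{QP}$. Let $\w R$ be the longest common
prefix of $\w{PQ}$ and $\w{QP}$, and let $\w S$ be their longest common suffix. Define
letters $e_{\w P}\ne e_{\w Q}$ and $f_{\w P}\ne f_{\w Q}$ by
\[
\w{PQ}=\w Re_{\w P}\cdots=\cdots f_{\w Q}\w S,\qquad
\w{QP}=\w Re_{\w Q}\cdots=\cdots f_{\w P}\w S .
\]
The \emph{junction} of the pair is the word $z(\w P,\w Q)=\w{SR}$.

\begin{lem}\label{blocks}
A right-infinite product of blocks $\w P$ and $\w Q$ begins with $\w Re_{\w K}$, where
$\w K$ is its first block. A left-infinite product ends with $f_{\w K}\w S$, where
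$\w K$ is its last block.
\end{lem}

\begin{proof}
The word $\w{PQP}$ begins both with $\w Re_{\w P}$ and with $\w{PR}$. Hence $\w{PR}$
begins with $\w Re_{\w P}$. Similarly $\w{QR}$ begins with $\w Re_{\w Q}$. By
induction, $\w K_1\cdots\w K_j\w R$ begins with $\w Re_{\w K_1}$ for any blocks
$\w K_i$. Taking $j$ large gives the first claim, and the second is symmetric.
\end{proof}

In particular, $\w R$ is the longest common prefix of $\w P^\infty$ and $\w Q^\infty$,
and $\w S$ is the longest common suffix of $\cdots\w{PP}$ and $\cdots\w{QQ}$. We will
compute junctions in this way.

For a non-empty word $\w U$ and $k\ge1$, let $\mu_k(\w U)$ be the formal sum of the
subwords of length $k$ of $\w U^\infty$ that start at its first $|\w U|$ positions. This
sum is unchanged by cyclic permutation of $\w U$. For $k=|\w U|$ it is the sum of the
cyclic permutations of $\w U$.

\begin{lem}\label{splice}
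Let $\w{PQ}\ne\w{QP}$ and $\w Z=z(\w P,\w Q)$. Then
\[
\mu_k(\w{PQ})-\mu_k(\w P)-\mu_k(\w Q)=
\begin{cases}
0&\text{if }k\le|\w Z|+1,\\
-(f_{\w P}-f_{\w Q})\,\w Z\,(e_{\w P}-e_{\w Q})&\text{if }k=|\w Z|+2.
\end{cases}
\]
\end{lem}

\begin{proof}
Consider a bi-infinite product of blocks $\w P$ and $\w Q$. By Lemma~\ref{blocks}, each
occurrence of a block $\w K$ sits inside the word $\w{SKR}$. Assign to this occurrence
the first $|\w K|$ positions of $\w{SKR}$. Every position is then assigned to exactly
one occurrence.

The subwords of length $|\w Z|+1$ starting at the assigned positions lie inside
$\w{SKR}$, so they depend only on $\w K$. This proves the claim for $k=|\w Z|+1$, and
deleting final letters proves it for smaller $k$.

For $k=|\w Z|+2$ the same holds at all assigned positions but the last. There the
subword is $f_{\w K}\w Ze_{\w K'}$, where $\w K'$ is the next block. So the difference is
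\[
f_{\w P}\w Ze_{\w Q}+f_{\w Q}\w Ze_{\w P}-f_{\w P}\w Ze_{\w P}-f_{\w Q}\w Ze_{\w Q}.
\qedhere
\]
\end{proof}

\begin{lem}\label{junction}
Let $(\w P,\w Q)$ and $(\w P',\w Q')$ be non-commuting pairs of words with
$\w{PQ}\approx\w P'\w Q'$. Suppose that $\w P$ and $\w Q$ are cyclic permutations of
$\w P'$ and $\w Q'$, in either order. Then $z(\w P,\w Q)=z(\w P',\w Q')$ and
$\{f_{\w P},f_{\w Q}\}=\{f_{\w P'},f_{\w Q'}\}$.
\end{lem}

\begin{proof}
The differences in Lemma~\ref{splice} are the same for the two pairs. The first
non-zero difference is a signed sum of four distinct words, which display the junction
and the two letters $f$.
\end{proof}

\subsection{Certain words are not conjugate}\label{notconj}

We first work inside a free subgroup. Part (1) of the next proposition is essentially
\cite[Proposition 2.6]{CK}.

\begin{prop}\label{freecase}
Let $H$ be a finitely generated free subgroup of $G$. Let $(a,b)$ and $(c,d)$ be
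splittings of $x$ with entries in $H$. Suppose that $x^ma\sim_Hx^lc$, where $m\ge1$
and $l\ge0$. Then $l=m$, and the following hold.
\begin{enumerate}
\item If $m\ge2$, the splittings are equivalent.
\item If $m=1$, then $a\sim_Hc$.
\item If $m=1$ and $b\sim_Hd$, the splittings are equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a wall system that cuts $H$. Let $(\w A,\w B)$ and $(\w C,\w D)$ be the normal
forms of the two splittings. By Lemma~\ref{normal}, $m|x|+|a|=l|x|+|c|$, and both $|a|$
and $|c|$ lie strictly between $0$ and $|x|$. So $l=m$ and $|a|=|c|$.

(1) Write $w=x^ma=g\,x^mc\,g^{-1}$ with $g\in H$, and put $x'=gxg^{-1}$. The word
$(\w{AB})^m\w A$ is a prefix of $(\w{AB})^\infty$, so $L_x$ shares with $L_w$ a coherent
segment of length $|w|$. The same holds for $L_{x'}$. After replacing $g$ by $w^ig$ for
a suitable $i$, the two segments overlap in length at least $|w|/2>|x|$. By
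\eqref{free}, $x'=x$. Hence $gcg^{-1}=a$, and $gdg^{-1}=b$.

(2) We have $\w{AB}\approx\w{CD}$ and $\w{AAB}\approx\w{CCD}$. The words $\w A$ and
$\w B$ do not commute, because their last letters differ. Let $\w R$ be the longest
common prefix of $\w{AB}$ and $\w{BA}$, and define $\w R'$ in the same way from $\w C$
and $\w D$. By Lemma~\ref{blocks},
\[
z(\w A,\w{AB})=\w{AR},\qquad z(\w C,\w{CD})=\w{CR}'.
\]
Both junctions have length at least $t=|\w A|=|\w C|$. So Lemma~\ref{splice} gives
\[
\mu_t(\w A)=\mu_t(\w{AAB})-\mu_t(\w{AB})=\mu_t(\w{CCD})-\mu_t(\w{CD})=\mu_t(\w C).
\]
Hence $\w A\approx\w C$, which proves (2).

(3) Lemma~\ref{junction} now applies to $(\w A,\w{AB})$ and $(\w C,\w{CD})$. It gives
$\w{AR}=\w{CR}'$, so $\w C=\w A$ and $\w R'=\w R$. The letters $f$ of these pairs are
the last letters of $\w A,\w B$ and of $\w A,\w D$. So $\w B$ and $\w D$ have the same
last letter. It suffices to show that $\w B=\w D$, and we assume the contrary.

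The words $\w B$ and $\w D$ have the same length. Let $\w U$ be their longest common
suffix and $\w V$ their longest common prefix. Both are shorter than $\w B$. The word
$\w U$ is non-empty, and its last letter differs from that of $\w A$. Let $e$ be the
letter that follows the prefix $\w R$ in $\w A^\infty$. By Lemma~\ref{blocks}:
\begin{itemize}
\item an infinite product of $\w A$ and $\w B$ starting with $\w A$ begins with $\w Re$;
\item an infinite product of $\w A$ and $\w D$ starting with $\w D$ begins with $\w Re'$,
where $e'\ne e$.
\end{itemize}

Consider the pairs $(\w{AAB},\w{AD})$ and $(\w{BA},\w{DAA})$. Their products are cyclic
permutations of each other. Also $\w{AAB}\approx\w{DAA}$ and $\w{AD}\approx\w{BA}$.
Neither pair commutes, since $\w B\neq\w D$. For the first pair the common suffix is
$\w U$ and the common prefix is $\w{AR}$. For the second pair they are $\w A$ and $\w V$.
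By Lemma~\ref{junction},
\begin{equation}\label{first}
\w{UAR}=\w{AV}.
\end{equation}

We now use $b\sim_Hd$. Write $\w B=\ov{\w Y}\w B_0\w Y$ and
$\w D=\ov{\w Y'}\w D_0\w Y'$ without cancellation, where $\w B_0$ and $\w D_0$ are
cyclically reduced. Then $\w B_0\approx\w D_0$ and $|\w Y|=|\w Y'|$. If $\w Y$ is
non-empty, then $\w B$ begins with the inverse of its own last letter. The word $\w A$
does not begin with this letter, because $\w{BA}$ is reduced. So $\w R$ is empty in that
case. There are three cases.

\emph{Case 1: $\w Y$ is empty.} Then $\w B\approx\w D$, and Lemma~\ref{junction}
applies to $(\w{AB},\w D)$ and $(\w B,\w{DA})$. Their junctions are $\w{UR}$ and $\w V$,
so $\w V=\w{UR}$. Now \eqref{first} gives $\w{UA}=\w{AU}$. This is impossible, since
$\w U$ and $\w A$ have different last letters.

\emph{Case 2: $\w Y\ne\w Y'$.} Then $\w U$ is the longest common suffix of $\w Y$ and
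$\w Y'$, and $\w V=\ov{\w U}$. By \eqref{first}, $\w{UA}=\w A\ov{\w U}$. This is
impossible, since no non-trivial element of a free group is conjugate to its inverse.

\emph{Case 3: $\w Y=\w Y'$ is non-empty.} Then $\w B_0\ne\w D_0$. Let $\w U_0$ be their
longest common suffix and $\w V_0$ their longest common prefix, so that
$\w U=\w U_0\w Y$ and $\w V=\ov{\w Y}\w V_0$. Put $\w F=\w{YA}\ov{\w Y}$, which is a
reduced word. We have $\w{FB}_0\approx\w{AB}\approx\w{AD}\approx\w D_0\w F$, so
Lemma~\ref{junction} applies to $(\w{FB}_0,\w D_0)$ and $(\w B_0,\w D_0\w F)$.

Since $\ov{\w Y}\w D_0$ is reduced, $\w F$ and $\w D_0$ have different first letters.
Since $\w B_0\w Y$ is reduced, $\w B_0$ and $\w F$ have different last letters. So the two
junctions are $\w U_0$ and $\w V_0$, and $\w U_0=\w V_0$. Equation \eqref{first} becomes
$\w U_0\w{YA}=\w A\ov{\w Y}\w U_0$. In the free group, this gives
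\[
\big(\w U_0\w{YA}\w U_0^{-2}\big)^2\,\w U_0^2
=(\w U_0\w{YA})\,\w U_0^{-1}\w{YA}=\w A^2 .
\]
By Theorem~\ref{facts}(3), the elements $\w U_0\w{YA}\w U_0^{-2}$, $\w U_0$ and $\w A$ lie
in a cyclic subgroup, which then contains $\w Y$. Hence $\w F=\w A$ in the free group.
This is impossible, since $\w F$ is reduced and longer than $\w A$.
\end{proof}

The next step removes the hypothesis that the conjugacies take place in a free
subgroup.

\begin{prop}\label{key}
Let $(a,b)$ and $(c,d)$ be splittings with $ab\sim cd$. Suppose that
$(ab)^ma\sim(cd)^lc$, where $m\ge1$ and $l\ge0$. Then $l=m$ and $a\sim c$. If moreover
$m\ge2$ or $b\sim d$, then the splittings are equivalent.
\end{prop}

\begin{proof}
After conjugating $(c,d)$ we may assume that $ab=cd=x$. Choose $g\in G$ with
$g\,x^ma\,g^{-1}=x^lc$. The subgroup $H=\langle x,a,g\rangle$ contains $b$, $c$ and $d$,
and it is free by Theorem~\ref{facts}(2). Proposition~\ref{freecase} now gives
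everything except the case where $m=1$ and $d=hbh^{-1}$ for some $h\in G$.

In that case, we claim that $H$ has rank at most two. Otherwise $x,a,g$ would be a free
basis of $H$, because finitely generated free groups are Hopfian. Then
$c=x^{-1}gxag^{-1}$ would be cyclically reduced of length five. But $c\sim_Ha$ by
Proposition~\ref{freecase}(2), a contradiction.

Therefore $\langle H,h\rangle$ is generated by three elements, and so it is free too.
Apply Proposition~\ref{freecase}(3) to this subgroup.
\end{proof}

\begin{rem}
For $m=1$ the hypothesis $b\sim d$ is needed. The example of \cite[Remark 2.7]{CK} has,
in letters $u$ and $v$, the normal forms $\w A=\w C=u$, $\w B=vuuvuv$ and
$\w D=vuvuuv$. Here $\w{AB}\approx\w{AD}$ and $\w{AAB}\approx\w{AAD}$. Equation
\eqref{first} holds with $\w U=uv$, $\w V=vu$ and $\w R$ empty, and
$\w B\not\approx\w D$.
\end{rem}

\section{Turaev's question for powers}\label{turaev}

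The \emph{Manhattan norm} $\m$ of a tensor is the sum of the absolute values of its
coefficients in the basis formed by the tensor products of two classes.

\begin{main}
Let $\VV$ be a nonpower class on an oriented surface and let $p\ge2$. Then
$\Delta(\VV^p)$ has exactly $2p\,\sss(\VV)$ distinct terms, each with coefficient
$\pm p$. In particular,
\[
\m(\Delta(\VV^p))=2p^2\sss(\VV).
\]
A non-trivial class is a power of a simple class if and only if the cobracket of its
square is zero.
\end{main}

\begin{proof}
The sum \eqref{delta} has $2p\,\sss(\VV)$ summands, and we must show that they involve
different basis elements. Suppose that
\[
(ab)^ia\sim(cd)^kc\quad\text{and}\quad(ba)^jb\sim(dc)^ld,
\qquad i+j=k+l=p-1 .
\]
The pairs $(b,a)$ and $(d,c)$ are also splittings of elements of $\VV$. Exchanging the
two factors if necessary, we may assume that $i\ge j$, so that $i\ge1$. By
Proposition~\ref{key}, $k=i$, and hence $l=j$.

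If $i\ge2$, the same proposition shows that $(a,b)$ and $(c,d)$ are equivalent. If
$i=1$, then $j$ is $0$ or $1$. For $j=0$ we have $b\sim d$ by assumption. For $j=1$ we
get $b\sim d$ by applying Proposition~\ref{key} to $(b,a)$ and $(d,c)$. In both cases
Proposition~\ref{key} shows that $(a,b)$ and $(c,d)$ are equivalent. So the two summands
are the same.

For the last assertion, write the class as $\VV^k$ with $\VV$ nonpower and take $p=2k$.
\end{proof}

We now show that the exponent cannot be lowered. The example is the curve $a^2b^2$ of
\cite{chas} on the one-holed torus, pushed forward by an immersion.

\begin{prop}\label{sharp}
On every compact oriented surface with $\chi(\Sigma)<0$ there is a nonpower class $\VV$
with $\m(\Delta(\VV))<2\sss(\VV)$.
\end{prop}

\begin{proof}
There are $g,k\in G$ whose axes cross. Indeed, $G$ contains two elements with different
axes. If these axes are disjoint, we make the elements parallel by inverting one if
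necessary, and apply Lemma~\ref{parallel}(1).

The points $k^-,g^-,kg^-,k^+,kg^+,g^+$ are in cyclic order. So $a=g$ and $b=kgk^{-1}$
are parallel, and $(a,b)$ is a splitting of
\[
x=gkgk^{-1}=(gk)^2k^{-2}.
\]
Suppose that $x=y^j$ with $j\ge2$. Then $\langle g,k,y\rangle$ is free, and $g$ and $k$
commute by Theorem~\ref{facts}(3). This is false, so $x$ is nonpower.

Since $a\sim b$, the summands of \eqref{delta} given by $(a,b)$ and $(b,a)$ cancel when
$p=1$. Hence $\m(\Delta(\wh x))\le2\sss(\wh x)-2$.
\end{proof}

For example, let $u,v$ be boundary generators of the pair of pants such that $uv$ is a
figure eight. Taking $g=uv$ and $k=vu$ gives the class of $uv^2u^2vu^{-1}v^{-1}$.

\section{Linear combinations of powers}\label{lin}

Different classes can share terms in the cobrackets of their powers, so the Linear
Theorem needs a further argument. We show that a first factor of maximal length
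determines the curve it comes from. An extremal choice of intersection point, by angle,
is used for the Goldman bracket in \cite{CKa1}. The broken geodesic in Step~1 below is
the lift of a teardrop geodesic in the sense of \cite{CKa2}.

In this section $x$ may be a power. Write $x=y^k$ with $y$ nonpower; we call $y$ the
\emph{root} of $x$. By Lemma~\ref{parallel}, the short loops of $x$ are the elements
$y^ia_0$, where $0\le i<k$ and $a_0$ is a short loop of $y$. By \eqref{delta} and the
Main Theorem, for $p\geq2$ the first factors of the terms of $\Delta(\wh{x^p})$ are
exactly the classes of $x^ja$, where $0\le j\le p-1$ and $a$ is a short loop of $x$.

Fix a wall system. We call a short loop $a$ of $x$ \emph{longest} if $|h|\le|a|$ for
every short loop $h$ of $x$.

\begin{prop}\label{top}
Let $a$ and $c$ be longest short loops of $x$ and $x'$ respectively, and suppose that
\[
w=x^ma=(x')^mc,\qquad m\ge1 .
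\]
Suppose that the wall system cuts $H=\langle x,a,x'\rangle$. Suppose also that it cuts
$\langle y',h\rangle$ for every short loop $h$ of the root $y'$ of $x'$, and likewise
for the root of $x$. Then $x\sim x'$.
\end{prop}

\begin{proof}
Put $n=|x|$, $t=|a|$, $n'=|x'|$, $t'=|c|$ and $N=|w|$. By Lemma~\ref{normal},
\[
N=mn+t=mn'+t',\qquad 0<t<n,\qquad 0<t'<n'.
\]

\emph{Step 1: $n=n'$.} By symmetry, it is enough to rule out $n<n'$. In that case
$t'<t<n<n'$.

The element $w$ is a loop of $x'$. So there is a segment $I=[P,wP]$ of $\Ax(x')$,
positively directed, of length less than $(m+1)\ell(x')$. The broken geodesic
$\Pi=\bigcup_iw^iI$ joins $w^-$ to $w^+$. The element $v=x^{m-1}a$ is parallel to $x$,
and $w=xv$. By Lemma~\ref{parallel}(1), $\Ax(w)$ crosses $x\Ax(w)$. Hence $\Pi$ meets
$x\Pi$, and some element $w^{-i}xw^{i'}$ carries a point of $I$ to a point of $I$. This
element is non-trivial, because $x$ and $w$ do not commute. So either it or its inverse
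is an element $g\in H$ that carries a point of $I$ to a later point of $I$.

We claim that
\begin{equation}\label{residue}
|g|=jn'+\tau\quad\text{with}\quad 0\le j\le m\quad\text{and}\quad 0\le\tau\le t'.
\end{equation}
If $g\Ax(x')$ crosses $\Ax(x')$, then $0<T_{x'}(g)<(m+1)\ell(x')$. So $g=(x')^jh$ with
$0\le j\le m$ and $h$ a short loop of $x'$, and \eqref{residue} holds with $\tau=|h|$.
Otherwise $g$ preserves $\Ax(x')$. Writing $x'=(y')^k$, we then have $g=(x')^j(y')^q$
with $0\le j\le m$ and $0\le q<k$. For any short loop $h$ of $y'$, the element
$(y')^qh$ is a short loop of $x'$. So $\tau=q|y'|<|(y')^qh|\le t'$, and \eqref{residue}
holds again.

On the other hand, $g$ or $g^{-1}$ is conjugate to $xw^q$ for some integer $q$. If
$q\ge0$, then $|xw^q|=n+qN$ by Lemma~\ref{normal}. If $q<0$, the inverse of $xw^q$ is
conjugate to $vw^{-q-1}$, so $|xw^q|=-qN-n$. By \eqref{residue}, $|g|\le N$, and so
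$|g|$ is $n$ or $N-n$. Modulo $n'$ these numbers are $n$ and $n'+t'-n$. Both lie
strictly between $t'$ and $n'$, contradicting \eqref{residue}.

Thus $n=n'$ and $t=t'$. We now assume that $x\not\sim x'$.

\emph{Step 2: $a$ is a short loop of a conjugate $x''$ of $x'$, and $L_a\cap L_{x''}$
has length at least $2t$.} Let $(\w A,\w B)$ be the normal form of $(a,a^{-1}x)$, read
at $o$. Let $r\ge0$ be the length of the longest common prefix of $\w{AB}$ and $\w{BA}$.
Identify $L_w$ with the real line, with origin $o$ and edges of length one. The element
$w$ reads $(\w{AB})^m\w A$. By Lemmas~\ref{normal}(2) and~\ref{blocks},
\[
L_x\cap L_w=[0,N+r],\qquad L_a\cap L_w=[-t,t+r],
\]
and both segments are coherent. In the same way $L_{x'}\cap L_w=[s,s+N+r']$ for some $s$
and some $r'\ge0$. After conjugating $(x',c)$ by a power of $w$, we may assume that
$0\le s<N$. For $x''=w^{-1}x'w$ we have $L_{x''}\cap L_w=[s-N,s+r']$.

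By \eqref{free}, $L_x$ shares no coherent segment of length $n$ with $L_{x'}$ or with
$L_{x''}$. Therefore $N+r-s<n$ and $s+r'<n$. Since $N\ge n+t$, we obtain
\[
s-N<-t\qquad\text{and}\qquad s+r'>t+r .
\]
So $L_{x''}$ contains $[-t-1,t+r+1]$, and $L_a\cap L_{x''}=[-t,t+r]$.

The wall of the edge $[-t-1,-t]$ separates $w^-$ and $(x'')^-$ from $\Ax(a)$. So these
two points lie in the same component of $\partial\HH\setminus\{a^-,a^+\}$. The wall of
$[t+r,t+r+1]$ shows the same for $w^+$ and $(x'')^+$. By Lemma~\ref{parallel}(1), $a$ is
parallel to $w$. Hence both fixed points of $x''$ lie in one component. Since $L_a$ and
$L_{x''}$ share a coherent edge, $a$ is parallel to $x''$. By Lemma~\ref{overlap}, $a$
is a loop of $x''$. It is short, because $|a|<|x''|$ and the other loops are longer than
$x''$ by Lemmas~\ref{parallel}(3) and~\ref{normal}.

\emph{Step 3: $x'$ has a short loop longer than $c$.} Put $e=a^{-1}x''$, and let
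$(\w A_1,\w E)$ be the normal form of the splitting $(a,e)$. By Step 2,
$(\w A_1\w E)^\infty$ begins with $\w A_1\w A_1$. So $\w A_1$ is a prefix of
$\w E\w A_1$. Consequently $\w A_1=\w E^j\w E'$, where $j\ge0$ and $\w E'$ is a proper
prefix of $\w E$. The word $\w E'$ is non-empty, because $a$ and $e$ do not commute.

The word $\w E$ begins with the same letter as $\w A_1$, and $\w E\w A_1$ is reduced. So
$\w E$ is cyclically reduced. Hence $L_e$ and $L_{ea}$ share the segment that spells
$\w E\w A_1=\w E^{j+1}\w E'$. Its length is $n'$, and
\[
n'>(j+1)|\w E|=|e^{j+1}|>|\w A_1|=t'.
\]
By Lemma~\ref{parallel}(1), $e^{j+1}$ is parallel to $ea$. By Lemma~\ref{overlap} it is
a loop of $ea$, and it is short because $|e^{j+1}|<n'$. Since $ea\sim x'$, this
contradicts the assumption that $c$ is longest.
\end{proof}

\begin{proof}[Proof of the Linear Theorem]
The cobracket vanishes on powers of simple classes. So we may discard these from the
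combination, and we must show that nothing remains. Suppose that $\VV_1,\dots,\VV_k$
remain, with $k\ge1$. Put $m=p-1$.

Consider the pairs $(x,a)$ in which $x$ belongs to some $\VV_i$ and $a$ is a short loop
of $x$. By Proposition~\ref{formula}, each $\VV_i$ has such a pair, and there are
finitely many pairs up to simultaneous conjugacy. Take any two of these classes of
pairs, possibly equal, for which $x^ma\sim(x')^mc$. Fix representatives with
$x^ma=(x')^mc$, and form the subgroup generated by $a$ and the roots of $x$ and $x'$. In
this way we obtain finitely many subgroups, and they are free by
Theorem~\ref{facts}(2). By Lemma~\ref{walls}, one wall system cuts all of them, and
hence all their conjugates. In particular, for every pair $(x,a)$ it cuts the subgroup
generated by $a$ and the root of $x$.

Choose a pair $(x,a)$ that maximizes $|x^ma|=m|x|+|a|$. The class of $x^ma$ is the first
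factor of a term of $\Delta(\wh{x^p})$. The combination has zero cobracket, so this term
also occurs in $\Delta(\VV_i^p)$ for some $\VV_i\ne\wh x$. Thus $x^ma\sim(x')^jc$, where
$x'\in\VV_i$, $0\le j\le m$ and $c$ is a short loop of $x'$. By maximality, $j=m$ and
both $a$ and $c$ are longest. Proposition~\ref{top}, applied to the representatives
fixed above, gives $x\sim x'$. This is a contradiction.
\end{proof}

\appendix

\section{Turaev's cobracket}\label{curves}

Let $\mathbb V$ be the rational vector space with basis the non-trivial free homotopy
classes of oriented closed curves on $\Sigma$. The class of a contractible curve is
identified with $0$. Let $\gamma$ be a closed curve whose self-intersections are
transverse double points. At a double point $P$, the curve divides into two loops
$\gamma_P^1$ and $\gamma_P^2$, numbered so that their initial tangent vectors form a
positive frame. Turaev \cite{T} proved that
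\[
\Delta(\wh\gamma)=\sum_P\Big(\wh{\gamma_P^1}\otimes\wh{\gamma_P^2}
-\wh{\gamma_P^2}\otimes\wh{\gamma_P^1}\Big)
\]
depends only on the class of $\gamma$, and that it defines a Lie cobracket
$\Delta\colon\mathbb V\to\mathbb V\otimes\mathbb V$. The \emph{self-intersection number}
$\sss(\VV)$ is the least number of double points of such a curve in the class $\VV$. The
class is \emph{simple} if $\sss(\VV)=0$.

\section{Results on surfaces and free groups}\label{known}

\begin{theo}\label{facts}
Let $\Sigma$ be a compact oriented hyperbolic surface with geodesic, possibly empty,
boundary, and let $G=\pi_1(\Sigma)$.
\begin{enumerate}
\item {\rm(\cite{FHS,HS})} The closed geodesic in a nonpower class $\VV$ has exactly
$\sss(\VV)$ self-intersections, counted as unordered pairs of branches.
\item Every subgroup of $G$ generated by three elements is free.
\item {\rm(Lyndon--Sch\"utzenberger \cite{LS})} If $u^iv^j=w^k$ in a free group and
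$i,j,k\ge2$, then $u$, $v$ and $w$ lie in a cyclic subgroup.
\item {\rm(Scott \cite{Sc})} Every finitely generated subgroup of $G$ is the fundamental
group of a compact incompressible subsurface of a finite cover of $\Sigma$.
\item {\rm(Masur--Minsky \cite{MM})} Let $\Sigma$ be closed, let $\phi$ be
pseudo-Anosov, and let $\eta$ and $\beta$ be essential simple closed curves. The
distance from $\beta$ to $\phi^j(\eta)$ in the curve graph tends to infinity with $j$.
In particular, for large $j$ these curves fill: every closed geodesic crosses the
geodesic of one of them.
\end{enumerate}
\end{theo}

Statement (2) is classical. A cover of $\Sigma$ that is not a closed surface has free
fundamental group, and a closed one has first Betti number at least four.

\end{document}
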